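\documentclass[12pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Gad}{\overline{\mathbf{G}}}
\newcommand{\Had}{\overline{\mathbf{H}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\title[Adjoint traces and profinite solitude]{Adjoint traces and profinitely solitary Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

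\begin{document}

\begin{abstract}
Kammeyer and Spitler gave a list of Chevalley groups which are profinitely solitary unless Grothendieck rigidity fails. We give a short proof of their theorem in all cases. A count of adjoint characters takes the place of Spitler's embedding theorem, and two elementary arguments take the place of virtual retractions and virtual fibering.
\end{abstract}

\maketitle

\section{Introduction}

We write \(\Gamma \approx \Delta\) if the groups \(\Gamma\) and \(\Delta\) have isomorphic subgroups of finite index.\footnote{For profinite completions of finitely generated groups, such subgroups are automatically open and such isomorphisms are continuous~\cite{NS}.} A finitely generated residually finite group \(\Gamma\) is \emph{profinitely solitary} if, for finitely generated residually finite \(\Delta\), the relation \(\widehat{\Delta} \approx \widehat{\Gamma}\) between profinite completions forces \(\Delta \approx \Gamma\). A \emph{Grothendieck subgroup} of \(\Gamma\) is a subgroup whose inclusion becomes an isomorphism after profinite completion. A number field \(k\) is \emph{locally determined} if its ring \(\A^f_k\) of finite adeles distinguishes it from all non-isomorphic number fields. This article gives a simpler proof of the main theorem of~\cite{KS}.

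\begin{theorem}[Kammeyer--Spitler] \label{thm:main}
Let \(\bG\) be a split, simply-connected, absolutely almost simple group over a locally determined number field \(k\). Suppose one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item \label{i} The field \(k\) has no real place, and \([k:\Q] > 2\) if the type is \(A_1\).
\item \label{ii} The field \(k\) has exactly one real place, the type is \(A_{2m+1}\) with \(m \ge 0\) or \(C_m\) with \(m \ge 2\), and \(k \neq \Q\) if the type is \(A_1\).
\item \label{iii} The type is \(A_{2m}\) with \(m \ge 1\).
\item \label{iv} The type is one of \(B_3\), \(B_4\), \(D_4\), \(D_5\), \(G_2\), and \(k = \Q\).
\item \label{v} The type is \(A_1\), and the signature of \(k\) is \((2,0)\), \((3,0)\), or \((2,1)\).
\end{enumerate}
If \(\Gamma \le \bG(k)\) is arithmetic and \(\Delta\) is finitely generated and residually finite with \(\widehat{\Delta} \approx \widehat{\Gamma}\), then a finite index subgroup of \(\Delta\) is isomorphic to a Grothendieck subgroup of an arithmetic subgroup of \(\bG\). In particular, every arithmetic subgroup of \(\bG\) is profinitely solitary, unless one of them has a proper Grothendieck subgroup.
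\end{theorem}

The proof in~\cite{KS} has three stages. First, \(\Delta\) is virtually embedded in an arithmetic subgroup of some form \(\bH\) of \(\bG\). This is Theorem~7.1 of Spitler's thesis~\cite{Spitler}, whose two extra hypotheses are circumvented by changing the linear embedding of \(\bG\) and by an appeal to superrigidity. The recent extension to non-split groups by Baumann and Kammeyer~\cite{BK} rests on the same theorem and the same adjustments. Second, the possible forms \(\bH\) are found by Galois cohomology and the tables in~\cite{AT}. Third, forms of real rank one are ruled out with the virtual retractions of Bergeron--Haglund--Wise~\cite{BHW} and the virtual fibering theorem~\cite{Agol}.

We use none of the results just cited. Instead, we work with \(\Delta\) where it already lies, in the adelic group. For a simply-connected absolutely almost simple \(k\)-group \(\bH\), call a finitely generated subgroup \(\Delta \le \bH(\A^f_k)\) \emph{full} if its closure \(U\) is compact and open and the canonical map \(\widehat{\Delta} \to U\) is an isomorphism. By the congruence subgroup property, the group \(\Delta\) in Theorem~\ref{thm:main} is virtually a full subgroup of \(\bG(\A^f_k)\). The first stage then becomes the following statement.

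\begin{theorem} \label{thm:descent}
Let \(\bG\) be a split, simply-connected, absolutely almost simple group over any number field \(k\), and let \(\Delta \le \bG(\A^f_k)\) be full. Then there are a number field \(l\) with \(\A^f_l \cong \A^f_k\), a simply-connected \(l\)-group \(\bH\) of the same type as \(\bG\) which splits at every finite place, and a topological group isomorphism \(\bG(\A^f_k) \cong \bH(\A^f_l)\) that maps a finite index subgroup of \(\Delta\) into \(\bH(l)\).
\end{theorem}

The field \(l\) is simply the subalgebra of \(\A^f_k\) generated by the adjoint traces of \(\Delta\), and \(\bH\) comes from the \(l\)-span of \(\Ad \Delta\). Traces do not see automorphisms of \(\bG\), and commutators do not see the center, so neither causes trouble. Since all constructions take place inside the adeles, injectivity of the embedding is automatic. The second and third stages are contained in the next result.

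\begin{theorem} \label{thm:split}
Let \(k\) and \(\bG\) satisfy one of the conditions \ref{i}--\ref{v}, and let \(\bH\) be a \(k\)-form of \(\bG\) which splits at every finite place. If \(\bH(k)\) contains a full subgroup of \(\bH(\A^f_k)\), then \(\bH \cong \bG\).
\end{theorem}

Here the rank one forms are excluded by two short arguments. A Zariski dense group of integral Lorentz transformations virtually acts on a tree, and a congruence condition produces a loop in the quotient graph. In the Kleinian case, Poincar\'e duality makes all projective representations lift, which is incompatible with a Klein four-group in the profinite completion.

Several ideas are borrowed. Theorem~\ref{thm:descent} is a variant of Spitler's theorem, and the strategy of counting bounded \(p\)-adic representations is due to him~\cite{Spitler} and to Bridson--McReynolds--Reid--Spitler~\cite{BMRS}. Proposition~\ref{prop:local} adapts the way Bass--Milnor--Serre \cite[\S 16]{BMS} deduce rigidity from the congruence subgroup property. Descent to the adjoint trace field goes back to Vinberg~\cite{Vinberg}. The first half of the proof of Proposition~\ref{prop:forms} condenses the part of the cohomological argument in~\cite{KS} that we need. Proposition~\ref{prop:lorentz} uses Millson's hypersurfaces~\cite{Millson} and Lubotzky's action on the dual tree~\cite{Lub96}. Proposition~\ref{prop:klein} is in the spirit of Lubotzky's proof that arithmetic Kleinian groups lack the congruence subgroup property~\cite{Lub83}, with the Schur multiplier in place of the Golod--Shafarevich inequality. Another elementary proof of Lubotzky's theorem is given in~\cite{LLR}.

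Two deep inputs remain, both shared with~\cite{KS}: the finiteness of the congruence kernel and, in case~\ref{i} only, the vanishing of \(H^1(k,\bG)\). The converse results of~\cite{KS} play no role in Theorem~\ref{thm:main} and are not treated here.

Section~\ref{section:background} fixes notation and records the basic properties of full subgroups. Theorem~\ref{thm:descent} is proven in Section~\ref{section:descent} and Theorem~\ref{thm:split} in Section~\ref{section:split}. Section~\ref{section:main} combines the two.

\section{Adelic points of simple algebraic groups} \label{section:background}

Let \(k\) be a number field of degree \(d\) and put \(\A = \A^f_k\). The letter \(v\) denotes a finite place, with completion \(k_v\) and valuation ring \(\mathcal{O}_v\). For a rational prime \(p\), we set \(k_p = k \otimes \Q_p = \prod_{v \mid p} k_v\).

Being split, \(\bG\) is defined over \(\Q\). Let \(\mathfrak{g}\) be its Lie algebra over \(\Q\), let \(n = \dim \mathfrak{g}\), and let \(\Gad \subset \mathbf{GL}_n\) be the image of the adjoint representation \(\Ad\). This representation is absolutely irreducible, and \(\Gad\) has no proper nontrivial normal algebraic subgroup. We will often use that taking the Zariski closure of a set of rational points commutes with extending the ground field. We also need the following two theorems.

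\medskip
\noindent\emph{Congruence subgroup property and strong approximation} \cite{BMS, Matsumoto, SerreSL2}, \cite[Theorem~7.12]{PR}. Suppose \(\bG\) has rank at least two, or has type \(A_1\) and the ring of integers of \(k\) has infinitely many units. Then for every arithmetic \(\Lambda \le \bG(k)\), the map \(\widehat{\Lambda} \to \bG(\A)\) has finite kernel and open image. By Dirichlet's unit theorem, this applies in each of the cases \ref{i}--\ref{v}.

\medskip
\noindent\emph{Cassels' embedding theorem} \cite{Cassels}. Every finitely generated subring of \(\C\) embeds in \(\Z_p\) for some prime \(p\).

\begin{proposition} \label{prop:full}
Let \(\bH\) be a simply-connected absolutely almost simple \(k\)-group and let \(\Delta \le \bH(\A)\) be full. Then every finite index subgroup of \(\Delta\) is full, has Zariski dense image in each \(\bH(k_v)\), and has finite abelianization.
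\end{proposition}

\begin{proof}
The completion of a finite index subgroup is its closure in \(\widehat{\Delta}\), which is open. So such subgroups are full, and it suffices to prove the other claims for \(\Delta\). Its closure \(U\) contains an open subgroup \(\prod_v U_v\) with \(U_v\) compact and open in \(\bH(k_v)\). Open subgroups of \(\bH(k_v)\) are Zariski dense, hence so is the image of \(\Delta\).

A surjection \(\Delta \to \Z\) would extend to a continuous surjection \(U \to \Z_p\). The Lie algebra of \(U_v\) is perfect, so the closure of \([U_v,U_v]\) has finite index in \(U_v\). As \(\Z_p\) is torsion-free, the surjection would be trivial on each \(U_v\), hence on the finite index subgroup \(\prod_v U_v\) of \(U\). This is absurd.
\end{proof}

\section{Proof of Theorem~\ref{thm:descent}} \label{section:descent}

Passing to a finite index subgroup, we may assume that the closure of \(\Delta\) is a product \(U = \prod_v U_v\). For \(u \in U\) put
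\[ t(u) = \tr \Ad(u) \in \A, \]
and denote the components of \(t(u)\) by \(t_v(u) \in k_v\) and \(t_p(u) \in k_p\).

\begin{proposition} \label{prop:local}
Let \(\rho \colon \Delta \to \Gad(\Q_p) \cap \GL_n(\Z_p)\) be a homomorphism with Zariski dense image in \(\Gad\). Then \(\tr \rho = t_v\) on \(\Delta\) for some place \(v \mid p\) with \(k_v = \Q_p\).
\end{proposition}

\begin{proof}
The target is profinite, so \(\rho\) extends continuously to \(\widehat{\Delta} = U\). The Zariski closure of each \(\rho(U_v)\) is normal in \(\Gad\), so it is trivial or all of \(\Gad\). The groups \(U_v\) commute with one another and generate \(U\) topologically. Hence exactly one of them has nontrivial image, and \(\rho\) factors through this \(U_v\). Since \(\rho(U_v)\) is infinite and virtually pro-\(p\), we have \(v \mid p\).

Continuous homomorphisms of \(p\)-adic Lie groups are analytic. So \(\rho\) has a differential \(D \colon \mathfrak{g} \otimes k_v \to \mathfrak{g} \otimes \Q_p\), which is nonzero because \(\rho(U_v)\) is infinite. The source is simple as a Lie algebra over \(\Q_p\), so \(D\) is injective. Comparing dimensions, we see that \(k_v = \Q_p\) and that \(D\) is bijective. Now take traces in the identity \(\rho(u) = D \Ad(u) D^{-1}\) for \(u \in U_v\).
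\end{proof}

\begin{proposition} \label{prop:field}
The \(\Q\)-subalgebra \(l \subset \A\) generated by \(t(\Delta)\) is a number field, and the natural map \(l \otimes \Q_p \to k_p\) is an isomorphism for every prime \(p\).
\end{proposition}

\begin{proof}
We first show that \(t_p(\Delta)\) spans \(k_p\) over \(\Q_p\). The regular function \(\tr \Ad\) on \(\bG\) is nonconstant, as one sees on a maximal torus. So its differential is nonzero at some point of the Zariski dense set \(U_v\), and \(t_v(U_v)\) has nonempty interior in \(k_v\) by the implicit function theorem. Hence \(t_p(U)\) has nonempty interior in \(k_p\). The span of \(t_p(\Delta)\) is closed, so it contains \(t_p(U)\) and must be all of \(k_p\).

Let \(X\) be the set of all functions \(\tr \rho \colon \Delta \to \C\), where \(\rho \colon \Delta \to \Gad(\C)\) is a homomorphism with Zariski dense image. Suppose \(\rho_1, \ldots, \rho_r\) give distinct elements of \(X\). The matrix entries of the groups \(\rho_i(\Delta)\) generate a finitely generated ring, which embeds in some \(\Z_p\) by Cassels' theorem. The embedding preserves Zariski density and keeps the traces distinct. By Proposition~\ref{prop:local}, \(r\) is at most the number of places above this \(p\). Thus \(|X| \le d\).

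Now let \(p\) be any prime and fix an embedding \(\overline{\Q}_p \subset \C\). Each of the \(d\) homomorphisms \(\sigma \colon k_p \to \overline{\Q}_p\) of \(\Q_p\)-algebras gives an element \(\sigma \circ t_p\) of \(X\). These elements are distinct because \(t_p(\Delta)\) spans \(k_p\). So \(|X| = d\), and
\begin{equation} \label{eq:X}
X = \{\, \sigma \circ t_p \mid \sigma \colon k_p \to \overline{\Q}_p \,\} \quad \text{for every prime } p.
\end{equation}
Let \(P\) be a polynomial over \(\Q\) and let \(\delta_1, \ldots, \delta_r \in \Delta\). By~\eqref{eq:X}, the \(p\)-component of the adele \(P(t(\delta_1), \ldots, t(\delta_r))\) vanishes if and only if \(P(\chi(\delta_1), \ldots, \chi(\delta_r)) = 0\) for all \(\chi \in X\). The latter condition does not involve \(p\). Therefore \(t(\delta) \mapsto (\chi(\delta))_{\chi \in X}\) defines an injective algebra homomorphism \(l \to \C^X\).

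The group \(\Aut(\C)\) permutes \(X\). Choose orbit representatives \(\chi_1, \ldots, \chi_s\), and let \(F_i \subset \C\) be the countable field generated by \(\chi_i(\Delta)\). Every embedding \(F_i \to \C\) extends to an automorphism of \(\C\), so these embeddings correspond bijectively to the elements of the orbit of \(\chi_i\). Thus \(F_i\) is a number field whose degree is the size of that orbit. The \(\chi_i\)-coordinates of an element of \(l\) determine all its other coordinates, so \(l\) embeds in the algebra \(F_1 \times \cdots \times F_s\) of dimension \(d\).

On the other hand, \(l \otimes \Q_p \to k_p\) is onto by the first paragraph. So this map is an isomorphism for every \(p\), and \(l \cong F_1 \times \cdots \times F_s\). Comparing Euler factors of Dedekind zeta functions gives \(\zeta_{F_1} \cdots \zeta_{F_s} = \zeta_k\). Each of these functions has a simple pole at \(1\), so \(s = 1\).
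\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
The isomorphisms in Proposition~\ref{prop:field} match the completions of \(l\) with those of \(k\), together with their valuation rings. So they identify \(\A^f_l\) with \(\A\) as topological \(l\)-algebras.

Let \(B \subset M_n(\A)\) be the \(l\)-algebra spanned by \(\Ad \Delta\). We claim that
\begin{equation} \label{eq:B}
B \otimes_l \A = M_n(\A).
\end{equation}
Fix one place \(v\). By Zariski density and Burnside's theorem, there are \(\delta_1, \ldots, \delta_{n^2} \in \Delta\) such that the \(v\)-components of the matrices \(b_i = \Ad \delta_i\) form a basis of \(M_n(k_v)\). Their Gram matrix \((t(\delta_i \delta_j))\) for the trace form has entries in \(l\). Its determinant is nonzero at \(v\), so it lies in \(l^\times \subset \A^\times\). Hence the \(b_i\) are an \(\A\)-basis of \(M_n(\A)\). For \(\delta \in \Delta\), the coordinates \(x_i\) of \(\Ad \delta\) in this basis solve the nonsingular system
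\[ \textstyle\sum_i x_i \, t(\delta_i \delta_j) = t(\delta \delta_j), \qquad j = 1, \ldots, n^2, \]
so they lie in \(l\). Thus the \(b_i\) are also an \(l\)-basis of \(B\), which proves~\eqref{eq:B}.

Let \(\Had\) be the Zariski closure of \(\Ad \Delta\) in the \(l\)-group \(\mathbf{GL}_1(B)\). Over each \(k_v\), equation~\eqref{eq:B} identifies \(\mathbf{GL}_1(B)\) with \(\mathbf{GL}_n\), and \(\Had\) with the Zariski closure of the \(v\)-component of \(\Ad \Delta\), which is \(\Gad\). So \(\Had\) is an adjoint \(l\)-group that splits at all finite places, and \(\Had(\A) = \Gad(\A)\) as closed subgroups of \(\GL_n(\A)\). In particular, \(\Had(\mathcal{O}_v) = \Gad(\mathcal{O}_v)\) for almost all \(v\).

Let \(\pi \colon \bH \to \Had\) be the simply-connected cover over \(l\). The local identifications lift uniquely to isomorphisms \(\bH \cong \bG\) over each \(k_v\). Isogenies are finite morphisms, so for almost all \(v\), the groups \(\bH(\mathcal{O}_v)\) and \(\bG(\mathcal{O}_v)\) are the full preimages of \(\Had(\mathcal{O}_v) = \Gad(\mathcal{O}_v)\). We may therefore identify the topological groups \(\bH(\A)\) and \(\bG(\A)\), and then \(\pi(\Delta) = \Ad \Delta \subset \Had(l)\).

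As \(\ker \pi\) is central, the commutator map of \(\bH\) factors through an \(l\)-morphism \(\Had \times \Had \to \bH\). Consequently \([\Delta, \Delta] \subset \bH(l)\), and \([\Delta,\Delta]\) has finite index in \(\Delta\) by Proposition~\ref{prop:full}.
\end{proof}

\section{Proof of Theorem~\ref{thm:split}} \label{section:split}

We first list the candidates for \(\bH\) and then give the two arguments that dispose of the candidates of rank one.

\begin{proposition} \label{prop:forms}
Assume one of \ref{i}--\ref{v}, and let \(\bH\) be a \(k\)-form of \(\bG\) that splits at all finite places but not over \(k\). Then one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item \label{a} \(\bH(k \otimes \R)\) is compact.
\item \label{b} \(k = \Q\) and \(\bH \cong \mathbf{Spin}(q)\) with \(q\) of signature \((8,1)\) or \((9,1)\).
\item \label{c} \(\bH\) has type \(A_1\), and \(\bH(k \otimes \R)\) is the product of \(\SU(2)^2\) with \(\SL_2(\R)\) or \(\SL_2(\C)\).
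\end{enumerate}
\end{proposition}

\begin{proof}
The Galois action on the Dynkin diagram of \(\bH\) is trivial at every finite place, hence trivial by Chebotarev's theorem. So \(\bH\) is the twist of \(\bG\) by a class \(\xi \in H^1(k, \Gad)\). The projection \(\Aut \bG \to \Out \bG\) has a section over \(\Q\), so \(H^1(k_v, \Gad) \to H^1(k_v, \Aut \bG)\) has trivial kernel. Thus \(\xi\) is trivial at all finite places.

The center \(Z\) of \(\bG\) is a product of groups \(\mu_m\), and \(H^2(k, \mu_m)\) is the \(m\)-torsion of the Brauer group. So the coboundary \(\partial \xi \in H^2(k, Z)\) is a tuple of Brauer classes that vanish at all finite places. By the Albert--Brauer--Hasse--Noether theorem, such a class is trivial, or it has order two and is ramified at a positive even number of real places. In case~\ref{v}, it follows that \(\bH = \mathbf{SL}_1(D)\) for a quaternion algebra \(D\) ramified at exactly two real places, which gives \ref{a} or \ref{c}.

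In the other cases, \(k\) has at most one real place or \(Z\) has odd order. So \(\partial \xi = 0\), and \(\xi\) lifts to \(H^1(k, \bG)\). In case~\ref{i}, this set is trivial by the theorem of Kneser, Harder, and Chernousov~\cite[Theorem~6.6]{PR}. In cases \ref{ii} and~\ref{iii}, \(\bG\) is a special linear or symplectic group, so the set is trivial over any field. Since \(\bH\) is not split, only case~\ref{iv} is left.

In type \(G_2\), \(\bH\) is the automorphism group of an octonion division algebra over \(\Q\). Its norm form is anisotropic of dimension eight, hence definite by the Hasse--Minkowski theorem. This gives~\ref{a}.

Otherwise \(\bG = \mathbf{Spin}(q_0)\) for a split form \(q_0\) of signature \((4,3)\), \((5,4)\), \((4,4)\), or \((5,5)\). A twist by a class in \(H^1(\Q, \mathbf{Spin}(q_0))\) is a group \(\mathbf{Spin}(q)\), where \(q\) has the same dimension, determinant, and Hasse--Witt invariant as \(q_0\), see~\cite[III.3.2]{SerreGC}. The signatures of \(q\) and \(q_0\) differ, for otherwise \(q \cong q_0\) by Hasse--Minkowski. For a real form with \(s\) negative squares, the sign of the determinant is \((-1)^s\) and the Hasse--Witt invariant is \((-1)^{s(s-1)/2}\). Together they determine \(s\) modulo~\(4\). So up to replacing \(q\) by \(-q\), its signature is \((7,0)\), \((8,0)\), \((9,0)\), \((8,1)\), or \((9,1)\). This gives \ref{a} or~\ref{b}.
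\end{proof}

Let \((\,\cdot\,,\cdot\,)\) be an integer valued symmetric bilinear form of signature \((r,1)\) on \(L = \Z^{r+1}\), where \(r \ge 2\), and put \(q(x) = (x,x)\). We view hyperbolic space \(\mathbb{H}^r\) as one sheet of the hyperboloid \(q = -1\).

\begin{proposition} \label{prop:lorentz}
Let \(\Delta\) be a Zariski dense subgroup of \(\mathbf{SO}(q)\) that preserves \(L\) and \(\mathbb{H}^r\). Then a finite index subgroup of \(\Delta\) surjects onto \(\Z\).
\end{proposition}

\begin{proof}
By Zariski density, the trace takes infinitely many values on \(\Delta\), and these are integers. So some \(\gamma \in \Delta\) has an eigenvalue off the unit circle, which means that \(\gamma\) is loxodromic. Its axis is the part of \(\mathbb{H}^r\) lying in the cone spanned by two isotropic vectors \(u_+\) and \(u_-\). Choose \(e \in L\) with \((e,u_+) > 0 > (e,u_-)\). Then \(e^\perp\) meets the axis in exactly one point, and \(a = q(e)\) is positive. Fix an integer \(N > 2a\) and set
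\[ S = \{\, x \in L \mid q(x) = a, \ x \equiv e \bmod N \,\}. \]

The hyperplanes \(x^\perp \cap \mathbb{H}^r\) with \(x \in S\) form a locally finite family, because the vectors of norm \(a\) orthogonal to some point of a given compact subset of \(\mathbb{H}^r\) form a bounded set. They are also pairwise disjoint. Indeed, if distinct \(x, y \in S\) were orthogonal to the same point of \(\mathbb{H}^r\), they would lie in a positive definite subspace. The Cauchy--Schwarz inequality would give \(-a \le (x,y) < a\), contradicting \((x,y) \equiv a \bmod N\).

Let \(T\) be the dual graph, with one vertex for each complementary region and with edge set \(S\). It is a tree because each hyperplane separates \(\mathbb{H}^r\). The finite index subgroup \(\Delta(N)\) of elements acting trivially on \(L/NL\) acts on \(T\). It acts without inversions, since an element fixing \(x\) preserves both sides of \(x^\perp\).

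Replacing \(\gamma\) by a power, we may assume \(\gamma \in \Delta(N)\). Its axis successively crosses distinct hyperplanes \(x_i^\perp\) with \(x_i \in S\) and \(i \in \Z\), and there is \(j \ge 1\) with \(\gamma x_i = x_{i+j}\) for all \(i\). Choose a multiple \(N'\) of \(N\) such that \(x_i \not\equiv x_{i+1} \bmod N'\) for \(0 \le i < j\). Applying powers of \(\gamma\) shows that this holds for all \(i\). So consecutive edges of the line \((x_i)\) in \(T\) lie in different orbits of \(\Delta(N')\), and the image of the line in the graph \(\Delta(N') \backslash T\) never backtracks. The image closes up because a power of \(\gamma\) lies in \(\Delta(N')\).

Hence the fundamental group of \(\Delta(N') \backslash T\) is a nontrivial free group. A group acting on a tree without inversions surjects onto the fundamental group of the quotient graph~\cite[I.5.4]{SerreTrees}, so we are done.
\end{proof}

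\begin{proposition} \label{prop:klein}
Let \(\Delta \le \SL_2(\C)\) be finitely generated, discrete, and torsion-free. If all finite index subgroups of \(\Delta\) have finite abelianization, then \(\widehat{\Delta}\) has no subgroup \(V \cong \Z/2 \times \Z/2\).
\end{proposition}

\begin{proof}
Suppose \(V\) exists, and choose an open normal subgroup \(W \le \widehat{\Delta}\) with \(W \cap V = 1\). Replacing \(\Delta\) by \(\Delta \cap WV\), we may assume that there is a continuous retraction \(f \colon \widehat{\Delta} \to V\).

We claim that the orientable aspherical \(3\)-manifold \(M = \Delta \backslash \mathbb{H}^3\) is closed. By Scott's core theorem~\cite{Scott}, there is a compact connected submanifold \(C \subset M\) whose inclusion induces an isomorphism on \(\pi_1\). As \(M\) is covered by \(\R^3\), any sphere in \(\partial C\) bounds a ball in \(M\). This ball does not contain \(C\) because \(\Delta \neq 1\), so we can add it to \(C\). Thus we may assume that \(\partial C\) contains no spheres. If \(M\) is not closed, then \(\partial C \neq \emptyset\) and
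\[ 1 - b_1(\Delta) \le \chi(C) = \tfrac{1}{2} \chi(\partial C) \le 0, \]
which contradicts the finiteness of the abelianization.

Poincar\'e duality now gives \(H_2(\Delta; \Z) \cong H^1(\Delta; \Z) = 0\). Therefore
\[ H^2(\Delta; \C^\times) \cong \Hom(H_2(\Delta;\Z), \C^\times) = 0, \]
so every homomorphism \(\Delta \to \operatorname{PGL}_2(\C)\) lifts to \(\GL_2(\C)\). Identify \(V\) with the subgroup of \(\operatorname{PGL}_2(\C)\) generated by the classes of the anticommuting matrices
\[ \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix} \quad \text{and} \quad \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}, \]
and let \(\rho \colon \Delta \to \GL_2(\C)\) lift \(f|_\Delta\). On the finite index subgroup \(\Delta \cap \ker f\), the map \(\rho\) takes scalar values. This subgroup has finite abelianization, so \(\rho\) has finite image. Hence \(\rho\) extends to a lift of \(f\) on all of \(\widehat{\Delta}\). Restricting to the abelian group \(V\), we find that nonzero scalar multiples of the two matrices commute, a contradiction.
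\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let \(\Delta \le \bH(k)\) be full with closure \(U\). By Selberg's lemma and Proposition~\ref{prop:full}, we may assume that \(\Delta\) is torsion-free. It is infinite, and it is discrete in \(\bH(k \otimes \R)\) because it lies in the arithmetic group \(\bH(k) \cap U\). Suppose \(\bH\) is not split, so that Proposition~\ref{prop:forms} applies. Alternative~\ref{a} is impossible, as discrete subgroups of compact groups are finite.

In alternative~\ref{b}, the image of \(\Delta\) in \(\mathbf{SO}(q)(\Q)\) is Zariski dense by Proposition~\ref{prop:full}. It preserves a lattice because \(U\) is compact, and we scale \(q\) to make the bilinear form integral on this lattice. It preserves \(\mathbb{H}^r\) because \(\mathbf{Spin}(q)(\R)\) is connected. Now Proposition~\ref{prop:lorentz} contradicts Proposition~\ref{prop:full}.

In alternative~\ref{c}, projection to the noncompact factor embeds \(\Delta\) as a discrete subgroup of \(\SL_2(\C)\). For almost all \(v\), the open subgroup \(U = \widehat{\Delta}\) contains the adelic point with entry \(-1\) at \(v\) and \(1\) elsewhere. Two such points generate a group \(\Z/2 \times \Z/2\). In view of Proposition~\ref{prop:full}, this contradicts Proposition~\ref{prop:klein}.
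\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{section:main}

Let \(\Gamma\) and \(\Delta\) be as in the theorem. The map \(\widehat{\Gamma} \to \bG(\A)\) has finite kernel and open image. So \(\widehat{\Gamma}\), and hence \(\widehat{\Delta}\), has an open subgroup isomorphic to a compact open subgroup of \(\bG(\A)\). Since \(\Delta\) is residually finite, we can pass to a finite index subgroup and assume that \(\Delta\) is a full subgroup of \(\bG(\A)\).

By Theorem~\ref{thm:descent}, a further finite index subgroup is a full subgroup of \(\bH(\A^f_l)\) contained in \(\bH(l)\). As \(k\) is locally determined, \(l \cong k\), and this isomorphism turns \(\bH\) into a \(k\)-form of \(\bG\) that splits at all finite places. Theorem~\ref{thm:split} shows \(\bH \cong \bG\). So we may assume that \(\Delta\) is a full subgroup of \(\bG(\A)\) contained in \(\bG(k)\).

Let \(U\) be the closure of \(\Delta\), and consider the arithmetic group \(\Lambda = \bG(k) \cap U\). The composition
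\[ \widehat{\Delta} \longrightarrow \widehat{\Lambda} \longrightarrow U \]
is an isomorphism, and the second map has finite kernel. Hence the first map identifies \(\widehat{\Delta}\) with a closed subgroup \(W \le \widehat{\Lambda}\) of finite index, which is therefore open. The arithmetic group \(\Lambda_0 = \Lambda \cap W\) contains \(\Delta\) and has profinite completion \(W\). So \(\Delta\) is a Grothendieck subgroup of \(\Lambda_0\), which is the first assertion. If no arithmetic subgroup of \(\bG\) has a proper Grothendieck subgroup, then \(\Delta = \Lambda_0 \approx \Gamma\), which gives the second. \qed

\end{document}
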